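\documentclass[a4paper,oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Piv}{\mathrm{Piv}}

\begin{document}
\title{Phase transition in Constrained-degree percolation\\ by comparison with Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Constrained-degree percolation each bond of a graph attempts to open at an independent uniform time, and is refused if one of its end-vertices already has $k$ open bonds. We prove that the critical time on $\LL^d$ is smaller than one for every $d\geq 3$ and every $k\geq 4$. For $k=3$, we prove that the cubic lattice percolates provided that its Bernoulli threshold, numerically $0.2488$, is below $1/4$. We also show that on any graph of maximum degree $D\geq k$ the model connects at least as well as Bernoulli percolation with parameter of order $k/D$. It follows that one absolute constraint gives a phase transition on all transitive graphs of superlinear growth.
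\end{abstract}
{\footnotesize Keywords: phase transition; constrained degree percolation; comparison inequalities \\
MSC numbers: 60K35, 82B43}

\section{Introduction and main results}

Let $G=(\V,\E)$ be an infinite, connected, simple graph of bounded degree with a distinguished vertex $0$. Take positive integers $\kappa=(k_v)_{v\in\V}$ and independent random variables $(U_e)_{e\in\E}$, uniform on $[0,1]$. Initially every bond is closed. The bond $e=\langle u,v\rangle$ opens at time $U_e$ if at that moment $u$ has fewer than $k_u$ open bonds and $v$ has fewer than $k_v$; otherwise it stays closed forever. This is the Constrained-degree percolation model of \cite{Te} and \cite{LSSST}.

Let $\theta^{G,\kappa}(t)$ be the probability that the open cluster of $0$ is infinite at time $t$, and let $t_c(G,\kappa)=\sup\{t\in[0,1];\theta^{G,\kappa}(t)=0\}$. The constant sequence is denoted by $(k)$. For Bernoulli bond percolation we write $P_p$, $\theta^G_{\rm B}(p)$ and $p_c(G)$. Since $t_c(G,\kappa)\geq p_c(G)>0$, the existence of a phase transition amounts to the inequality $t_c(G,\kappa)<1$.

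De Lima, Sanchis, dos Santos, Sidoravicius and Teodoro \cite{LSSST} proved this inequality for $k=3$ on the square lattice and on regular trees. They showed that $\LL^d$ never percolates with $k=2$, and asked what happens for larger $k$ in higher dimensions. Hartarsky and de Lima \cite{HL} obtained $t_c(\LL^d,(k))<1$ for all $k\geq 10$, for $k\in\{7,8,9\}$ in finitely many dimensions, and for $(d,k)=(3,5)$. Uniqueness of the infinite cluster \cite{APSST} and subcritical sharpness \cite{HS} have since been established on $\LL^d$. It is conjectured that $t_c(\LL^d,(k))<1$ whenever $d\geq2$ and $k\geq 3$ (see \cite[Section 1.2]{HS}). Our first theorem proves this for every constraint but the smallest.

\begin{theorem}\label{four}
For all $d\geq 3$ and $k\geq 4$, it holds that $t_c(\LL^d,(k))<1$. If $d\geq 4$, then $t_c(\LL^d,\kappa)<1$ for every sequence $\kappa$ with $k_v\geq 4$ for all $v$.
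\end{theorem}

We do not settle the case $k=3$. On the cubic lattice, however, the next theorem reduces it to an inequality for independent percolation.

\begin{theorem}\label{cubic}
On the cubic lattice,
\[
\theta^{\LL^3,(3)}(0.4)\geq\theta^{\LL^3}_{\rm B}(1/4)\qquad\mbox{and}\qquad\theta^{\LL^3,(4)}(0.51)\geq\theta^{\LL^3}_{\rm B}(0.35).
\]
In particular, if $p_c(\LL^3)<1/4$, then $t_c(\LL^3,(3))\leq 0.4$.
\end{theorem}

Simulations give $p_c(\LL^3)\approx0.24881$ \cite{LZ}, and Ball \cite{Ba} obtained the rigorous $99.9999\%$ confidence interval $[0.2485,0.2490]$. So the cubic lattice percolates with constraint $3$ at that level of confidence. We know of no proof that $p_c(\LL^3)<1/4$.

Because of the hard constraint, the model does not stochastically dominate any nontrivial Bernoulli percolation when $k_v<\deg(v)$ for some $v$. Nevertheless, it does dominate one as far as paths are concerned, on every graph.

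\begin{theorem}\label{general}
Let $D,k\geq2$ and $0<p<1-(1-1/D)^{(k-1)/2}$. There is $t=t(p,k,D)<1$ with the following property. If $G$ has maximum degree at most $D$ and $k_v\geq k$ for all $v$, then for every family $\Gamma$ of finite self-avoiding paths,
\[
P(\mbox{some path of $\Gamma$ is open at time }t)\geq P_p(\mbox{some path of $\Gamma$ is open}).
\]
In particular $\theta^{G,\kappa}(t)\geq\theta^G_{\rm B}(p)$.
\end{theorem}

For $k\leq D$ we have
\begin{equation}\label{linear}
1-\Big(1-\frac1D\Big)^{(k-1)/2}\geq 1-e^{-(k-1)/(2D)}\geq\frac{k-1}{2D+k-1}\geq\frac{k-1}{3D}.
\end{equation}
This order cannot be improved, since a bond of the $D$-regular tree is open with probability at most $k/D$. Combining Theorem \ref{general} with a recent bound of Hartarsky, Severo and Teixeira \cite{HST}, we obtain a constraint that works for all transitive graphs at once.

\begin{theorem}\label{transitive}
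There is an absolute constant $k_0$ such that, for every transitive graph $G$ of degree $D$ and every $k\geq\min\{k_0,D\}$, we have $t_c(G,(k))<1$ if and only if $G$ has superlinear growth.
\end{theorem}

The proofs in \cite{LSSST} and \cite{HL} count contours or explore the cluster of the origin. Here we interpolate in time instead. We run the model, replace its future by independent bonds, and show that the probability of a connection does not decrease as the independent bonds are withdrawn. Comparing connection probabilities without stochastic domination goes back at least to McDiarmid \cite{Mc}; see \cite{BJKLRT} for models in which the vertices choose their neighbours independently. The comparison of partial derivatives used for Theorem \ref{cubic} follows Aizenman and Grimmett \cite{AG}.

Theorems \ref{general} and \ref{transitive} are proved in Section 2. Section 3 proves Theorem \ref{four} for $d\geq4$. Section 4 proves Theorem \ref{cubic} and the case $d=3$ of Theorem \ref{four}.

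Throughout the proofs, time is measured by $s=-\log(1-t)$. We say that $e$ {\em rings} at time $-\log(1-U_e)$, so the ringing times are independent exponential variables of mean one. The set of bonds containing $u$ is denoted by $\E_u$.

\section{Constrained-degree percolation model on bounded degree graphs}

\subsection{A comparison criterion}

Suppose that $k_v\geq k$ for all $v$. A bond is {\em kept} if, when it rings, at most $k-1$ bonds have already rung at each of its end-vertices. A kept bond opens when it rings. (A sufficient condition of this kind is used for trees in \cite{LSSST}.)

Fix a finite family $\Gamma$ of self-avoiding paths. The {\em state} $\sigma_s$ records which bonds touching these paths have rung by time $s$, and which bonds of the paths have been kept. It is a finite Markov chain that jumps at rate one from $\sigma$ to a state $\sigma+e$, for each unrung bond $e$.

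Fix also $\epsilon\in(0,1)$ and a symmetric function $\lambda(i,i')\geq0$ of two nonnegative integers, nonincreasing in each variable and vanishing when $\max\{i,i'\}\geq k-1$. Give the bonds independent exponential {\em labels} $\xi_g$ of mean one, independent of the model. In Sections 2 and 3, $E$ denotes expectation over the labels unless stated otherwise.

Let a time $s$ and a state $\sigma$ be given. The {\em level} $\ell_\gamma(u)$ of a vertex $u$ of $\gamma\in\Gamma$ is the number of rung bonds of $\E_u$ that do not belong to $\gamma$. For a bond $g=\langle u,v\rangle$ of $\gamma$, put
\[
a_\gamma(g)=\lambda\big(\ell_\gamma(u),\ell_\gamma(v)\big)-\epsilon s.
\]
We say that $g$ is {\em passable} for $\gamma$ if it has rung and was kept, or if it is unrung and $\xi_g<a_\gamma(g)$. A path is passable if all its bonds are. Define
\[
F=\{\xi;\mbox{ no path of $\Gamma$ is passable}\},\qquad\Psi_s(\sigma)=E[I_F].
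\]
An unrung bond $g$ is {\em pivotal} if it lies on a path $\gamma\in\Gamma$ with $a_\gamma(g)>0$ whose other bonds are all passable. Let $\Piv$ be the set of pivotal bonds. We have:
\begin{equation}\label{gain}
\mbox{if $e\in\Piv$, then some path is passable in the state $\sigma+e$.}
\end{equation}
Indeed, $a_\gamma(e)>0$ forces both end-vertices of $e$ to have level at most $k-2$. Each of them then has at most $k-1$ rung bonds, so $e$ is kept. Moreover, the ringing of a bond of $\gamma$ changes no level of $\gamma$.

In Section 3 some bonds will be declared {\em free}. A free bond is always passable and never pivotal, and it is disregarded when we say that a path is open.

We need two lemmas, whose proofs are given in Section 2.4.

\begin{lemma}\label{shift}
Consider finitely many conditions of the form ``$\xi_g<a(g)$ for all $g\in V$'', each with its own finite set $V$ and real thresholds $a(g)$. Let $F$ be the set of $\xi$ satisfying none of them. Let $\Piv(\xi)$ be the set of $g$ for which some condition has $g\in V$, $a(g)>0$, and all its other inequalities satisfied. Then, for every vector $\delta=(\delta_g)\geq0$ and every nondecreasing function $H\geq0$,
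\[
E\big[I_F(\xi+\delta)H(\xi)\big]\leq E\Big[I_F(\xi)H(\xi)\exp\Big(\sum_{g\in\Piv(\xi)}\delta_g\Big)\Big].
\]
\end{lemma}

\begin{lemma}\label{product}
If $n\geq1$, $1\leq m\leq n+1$ and $x_1,\dots,x_m\in[0,2/n]$, then
\[
(n+1-m)\Big(\prod_{j=1}^m(1+x_j)-1\Big)\leq n\sum_{j=1}^m x_j.
\]
\end{lemma}

The ringing of a pivotal bond completes a path, while any other ringing can only lower thresholds. The next proposition says when the first effect outweighs the second.

\begin{proposition}\label{criterion}
Suppose that for each $s$ and $\sigma$ there are numbers $\delta_u(g)\geq0$, integers $n_u\geq1$ and sets $C_u\subset\E_u$, all possibly depending on $\xi$, with the following properties, where $S_u=\sum_{g\in\Piv\cap\E_u}\delta_u(g)$.

(i) For every unrung bond $e=\langle u,w\rangle$,
\[
\Psi_s(\sigma+e)\leq E\Big[I_F\,I_{\{e\notin\Piv\}}\exp\big(S_uI_{\{e\in C_u\}}+S_wI_{\{e\in C_w\}}\big)\Big].
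\]

(ii) On $F$, for every pivotal bond $g=\langle u,v\rangle$, we have $\#C_u+\#(\Piv\cap\E_u)\leq n_u+1$, the same holds at $v$, and
\[
n_u\big(e^{2\delta_u(g)}-1\big)+n_v\big(e^{2\delta_v(g)}-1\big)\leq2(1-\epsilon).
\]
Then, with $T=\lambda(0,0)/\epsilon$ and $p=1-e^{-\lambda(0,0)}$,
\[
P(\mbox{some path of $\Gamma$ is open at time }s=T)\geq P_p(\mbox{some path of $\Gamma$ is open}).
\]
\end{proposition}

\begin{proof}
By (i) and the inequality $e^{a+b}-1\leq\frac12(e^{2a}-1)+\frac12(e^{2b}-1)$,
\[
\sum_e\big(\Psi_s(\sigma+e)-\Psi_s(\sigma)\big)\leq E\Big[I_F\Big(-\#\Piv+\frac12\sum_u\#C_u\,\big(e^{2S_u}-1\big)\Big)\Big].
\]
By (ii), Lemma \ref{product} applies on $F$ at each vertex $u$ that has a pivotal bond. It gives
\[
\#C_u\,\big(e^{2S_u}-1\big)\leq n_u\sum_{g\in\Piv\cap\E_u}\big(e^{2\delta_u(g)}-1\big).
\]
Summing over $u$ and using (ii) again, we get
\begin{equation}\label{drift}
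\sum_e\big(\Psi_s(\sigma+e)-\Psi_s(\sigma)\big)\leq-\epsilon\,E[I_F\,\#\Piv].
\end{equation}
Increasing $s$ by $r$ is the same as adding $\epsilon r$ to all labels. So Lemma \ref{shift} yields
\[
\Psi_s(\sigma)\leq\Psi_{s+r}(\sigma)\leq E\big[I_F\,e^{\epsilon r\#\Piv}\big].
\]
Thus $\Psi_s(\sigma)$ is Lipschitz in $s$, with derivative at most $\epsilon E[I_F\,\#\Piv]$. By (\ref{drift}), the process $\Psi_s(\sigma_s)$ is a supermartingale.

At time $0$ all thresholds equal $\lambda(0,0)$, so $\Psi_0(\sigma_0)=P_p(\mbox{no path of $\Gamma$ is open})$. At time $T$ no threshold is positive, so $\Psi_T(\sigma_T)=1$ unless some path of $\Gamma$ is open in the model.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

By monotone convergence we may assume that $\Gamma$ is finite. Take
\[
\delta=\frac{1-\epsilon}{2}\log\frac{D}{D-1},\qquad\lambda(i,i')=\delta\,\big(k-1-\max\{i,i'\}\big)^+,
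\]
with $\epsilon$ chosen so that $1-e^{-\lambda(0,0)}=p$. Let $\delta_u(g)=\delta$, $n_u=D-1$ and $C_u=\E_u\setminus\Piv$. Condition (ii) holds because $e^{2\delta}-1\leq(1-\epsilon)/(D-1)$.

To check (i), let $e=\langle u,w\rangle$ be unrung, and let $F^e$ be the event that no path avoiding the bond $e$ is passable in the state $\sigma$. For such a path, the ringing of $e$ lowers the thresholds on $W=(\E_u\cup\E_w)\setminus\{e\}$ by at most $\delta$ and leaves the others unchanged. Together with (\ref{gain}), this gives
\[
\Psi_s(\sigma+e)\leq E\big[I_{F^e}(\xi+\delta I_W)\,I_{\{e\notin\Piv\}}(\xi)\big].
\]
The second indicator is nondecreasing in $\xi$, so we may apply Lemma \ref{shift} to the paths avoiding $e$. Bonds that are pivotal for these paths belong to $\Piv$, and $F^e\cap\{e\notin\Piv\}\subset F$. This proves (i). Proposition \ref{criterion} gives the theorem with $t=1-e^{-T}$. For the last assertion, let $\Gamma$ consist of the paths of length $N$ starting at $0$, and let $N\rightarrow\infty$.
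\qed

\subsection{Proof of Theorem \ref{transitive}}

If $G$ has linear growth, then $p_c(G)=1$ and so $t_c(G,(k))=1$. For transitive graphs of superlinear growth we use two known results: $p_c(G)<1$, by \cite{DGRSY}, and $p_c(G)\leq C/D$ for an absolute constant $C$, by \cite[Theorem 1.7]{HST}.

Take an integer $k_0>3C+1$. If $D\leq k_0$, then $k\geq D$, so the model is Bernoulli percolation and $t_c(G,(k))=p_c(G)<1$. If $D>k_0$, then $k\geq k_0$, and (\ref{linear}) shows that Theorem \ref{general}, applied with $k_0$, allows some $p>p_c(G)$.
\qed

\subsection{Proof of Lemmas}

\subsubsection{Proof of Lemma \ref{shift}}

For a set $R$ of coordinates, let $\delta^R$ be equal to $0$ on $R$ and to $\delta$ elsewhere. Put
\[
\phi_R(\xi)=\exp\Big(\sum_{g\in R\cap\Piv(\xi)}\delta_g\Big),\qquad J(R)=E\big[I_F(\xi+\delta^R)\,\phi_R(\xi+\delta^R)\,H(\xi)\big].
\]
The function $\phi_R$ is nonincreasing. It suffices to prove that $J(R)\leq J(R\cup\{g\})$ for $g\notin R$.

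Fix all labels except $\xi_g$, and regard $I_F$, $\phi_R$ and $H$ as functions of the coordinate $g$ alone. Either $I_F$ vanishes identically, or $I_F(y)=I_{\{y\geq\tau\}}$ for some $\tau\geq0$, and then $\tau>0$ exactly when $g$ is pivotal. If $\tau=0$, we use
\[
\int_0^\infty\phi_R(y+\delta_g)H(y)e^{-y}dy\leq\int_0^\infty\phi_R(y)H(y)e^{-y}dy.
\]
If $\tau>0$, a change of variables and the monotonicity of $H$ give
\[
\int_0^\infty I_{\{y+\delta_g\geq\tau\}}\phi_R(y+\delta_g)H(y)e^{-y}dy\leq e^{\delta_g}\int_\tau^\infty\phi_R(y)H(y)e^{-y}dy.
\]
Integrating over the other labels finishes the proof.
\qed

\subsubsection{Proof of Lemma \ref{product}}

We may assume that $m\leq n$. By the inequality of arithmetic and geometric means, we may take all $x_j$ equal. By convexity, it is then enough to treat $x_j=2/n$, for which the claim reads
\[
\Big(1+\frac2n\Big)^m\leq\frac{n+1+m}{n+1-m}=\prod_{l=0}^{m-1}\Big(1+\frac{2}{n+1-m+2l}\Big).
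\]
This holds because $y\mapsto\log(1+2/y)$ is convex and the numbers $n+1-m+2l$ have mean $n$.
\qed

\section{Constrained-degree percolation model on the hypercubic lattice}

\subsection{Proof of Theorem \ref{four} for $d\geq4$}

A path is {\em oriented} if all its steps are among the coordinate vectors ${\bf e}_1,\dots,{\bf e}_d$. For such paths Proposition \ref{criterion} can be used with a better function $\lambda$.

Let $n=2d-2$. Define $Q(i,i')=1$ if $\max\{i,i'\}\geq3$, and otherwise define $Q(i,i')$ by
\begin{equation}\label{rec}
(n-i)\Big(\frac{Q(i+1,i')}{Q(i,i')}-1\Big)+(n-i')\Big(\frac{Q(i,i'+1)}{Q(i,i')}-1\Big)=2.
\end{equation}
Equivalently, $Q(i,i')$ is the mean of $\exp(-2\min\{X_i,X'_{i'}\})$, where $X_i$ is a sum of independent exponential variables with rates $n-l$, $i\leq l\leq2$, and $X'_{i'}$ is an independent copy of $X_{i'}$. Hence $Q$ is symmetric and nondecreasing. Solving (\ref{rec}), we find
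\[
Q(2,2)=\frac{n-2}{n-1},\qquad Q(2,1)=\frac{2n-4}{2n-1},\qquad Q(2,0)=\frac{(n-2)(4n-1)}{2n(2n-1)},
\]
\[
Q(1,1)=\frac{2(n-1)(n-2)}{n(2n-1)},\qquad Q(1,0)=\frac{(n-1)(n-2)(8n-1)}{2n(4n^2-1)},
\]
and $Q(0,0)=\frac{n}{n+1}Q(1,0)$. The theorem rests on the two lemmas below, proved in Section 3.2.

\begin{lemma}\label{oriented}
Let $d\geq4$, $k_v\geq4$ for all $v$, and $0<p<1-\sqrt{Q(0,0)}$. For some $t<1$, $\theta^{\LL^d,\kappa}(t)$ is at least the $P_p$-probability that an infinite open oriented path starts at $0$.
\end{lemma}

\begin{lemma}\label{green}
For $d\geq4$, the latter probability is positive whenever
\[
\frac{p}{1-p}>\frac{1}{d-1}\Big(1+\frac{4.14}{d(d-1)}\Big).
\]
\end{lemma}

It remains to check that $Q(0,0)^{-1/2}-1$ exceeds the right-hand side in Lemma \ref{green}. For $d=4$ we have $Q(0,0)=470/1001$, so $Q(0,0)^{-1/2}-1>0.45>1.345/3$. For $d\geq5$,
\[
Q(0,0)\leq\frac{(n-1)(n-2)}{n(n+1)}\leq\Big(\frac{n-3/2}{n+1/2}\Big)^2,
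\]
and therefore
\[
Q(0,0)^{-1/2}-1\geq\frac{1}{d-1}\Big(1+\frac{3}{4d-7}\Big).
\]
This is enough, since $3d(d-1)>4.14(4d-7)$ for $d\geq5$.
\qed

\subsection{Proof of Lemmas}

\subsubsection{Proof of Lemma \ref{oriented}}

Take $k=4$ and $\lambda=-\frac{1-\epsilon}{2}\log Q$, with $\epsilon$ such that $1-e^{-\lambda(0,0)}=p$. Fix $N\geq1$. Extend each oriented path of length $N$ from $0$, ending at $x$ say, by the two bonds $\langle-{\bf e}_1,0\rangle$ and $\langle x,x+{\bf e}_1\rangle$. Declare the added bonds free, and let $\Gamma$ be the family of extended paths. Since $T$ does not depend on $N$, it suffices to verify the hypotheses of Proposition \ref{criterion}.

A path goes {\em through} $u$ if $u$ is one of its inner vertices. It then splits into two {\em branches} at $u$, one on the incoming and one on the outgoing {\em side} of $u$, both regarded as starting at $u$. We use two properties of $\Gamma$:

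(a) any two branches on opposite sides of $u$ form a path of $\Gamma$;

(b) a path through both end-vertices of a bond contains that bond.

Fix $s$ and $\sigma$, and let $j_u$ be the number of rung bonds at $u$. A branch is {\em good} if all its bonds are passable, except possibly its first bond when that bond is unrung. This does not depend on the other branch. A side of $u$ is {\em served} if it has a good branch whose first bond has rung.

For an unrung, non-free bond $g=\langle u,v\rangle$, let $i(g,u)=j_u-1$ if the side of $u$ opposite to $g$ is served, and $i(g,u)=j_u$ otherwise. Define
\[
\delta_u(g)=\lambda\big(i(g,u),i(g,v)\big)-\lambda\big(i(g,u)+1,i(g,v)\big).
\]
An unrung bond $e=\langle u,w\rangle$ is {\em exempt} at $u$ in either of the following cases:
\begin{itemize}
\item $e$ is free;
\item the side of $u$ containing $e$ is not served, and some good branch starting with $e$ has a level $i'$ at $w$ such that $\lambda(j_u,i')>\epsilon s$.
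\end{itemize}
Let $C_u$ be the set of unrung bonds at $u$ that are neither pivotal nor exempt at $u$.

\medskip
{\em Condition (ii).} Let $\xi\in F$. All pivotal bonds at a vertex $u$ lie on the same side. Otherwise, each side would have a branch that is passable when joined to an unrung bond on the other side. These two branches would form a passable path, since $\lambda$ is nonincreasing.

So the value $i=i(g,u)$ is the same for all $g\in\Piv\cap\E_u$, and $i\leq2$. Put $n_u=n-i$ (and $n_u=1$ if $u$ has no pivotal bond). If $i=j_u-1$, then $u$ has $2d-j_u=n_u+1$ unrung bonds. If $i=j_u$, it has $n_u+2$. In this case, take a path that makes $g$ pivotal. Its other bond at $u$ is unrung and passable, hence exempt, and it is not pivotal because it lies on the other side. In both cases $\#C_u+\#(\Piv\cap\E_u)\leq n_u+1$. The second inequality in (ii) follows from (\ref{rec}) and $\rho^{1-\epsilon}-1\leq(1-\epsilon)(\rho-1)$.

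\medskip
{\em Condition (i).} The ringing of a free bond changes no threshold, so let $e=\langle u,w\rangle$ be unrung and not free. Let $F_u$ be the event that no path through $u$ avoiding $e$ is passable, and define $F_w$ likewise. Let $F_0$ be the corresponding event for the paths through neither vertex. By (b), $F_u$ does not depend on the labels of $\E_w$. For the same reason, the numbers $\delta_u(g)$, $g\neq e$, and the set of served sides of $u$ do not depend on the labels of $\E_u\cup\E_w$. Write $\delta_u$ for the vector of these numbers, extended by zero outside the unrung, non-free bonds of $\E_u\setminus\{e\}$. We make two observations.

First, {\em if $\xi+\delta_u\notin F_u$, then some path is passable for the labels $\xi$ in the state $\sigma+e$}. Take a path $\gamma$ through $u$ avoiding $e$ that is passable for $\xi+\delta_u$. On each served side of $u$, replace its branch by a good branch whose first bond has rung. On a side that is not served, retain the first bond $g=\langle u,v\rangle$; if the side of $v$ opposite to $g$ is served, continue from $v$ along a good branch whose first bond has rung. Every unrung, non-free bond $g=\langle u,v\rangle$ of the new path at $u$ is a bond of $\gamma$. Its levels are now exactly $i(g,u)$ and $i(g,v)$, which do not exceed its levels in $\gamma$. Hence
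\[
\xi_g<a_\gamma(g)-\delta_u(g)\leq\lambda\big(i(g,u)+1,i(g,v)\big)-\epsilon s,
\]
and the new path is passable after $e$ rings.

Second, {\em if $e$ is exempt at $u$ and $e\notin\Piv$, then $\xi\in F_u$}. Indeed, suppose that a path through $u$ avoiding $e$ is passable. Its branch on the side of $e$ starts with an unrung bond, because that side is not served. Replacing this branch by the one in the definition of exemption leaves the level of $u$ unchanged, and shows that $e\in\Piv$.

By (\ref{gain}) and the first observation, applied at $u$ and at $w$,
\[
\Psi_s(\sigma+e)\leq E\big[I_{F_0}(\xi)\,I_{F_u}(\xi+\delta_u)\,I_{F_w}(\xi+\delta_w)\,I_{\{e\notin\Piv\}}(\xi)\big].
\]
Condition on the labels outside $\E_u\setminus\{e\}$. They determine whether $e$ is exempt at $u$. If it is, the second observation lets us replace $I_{F_u}(\xi+\delta_u)$ by $I_{F_u}(\xi)$. If it is not, Lemma \ref{shift} lets us replace it by $I_{F_u}(\xi)e^{S'_u}$, where $S'_u\leq S_u$ is the sum of $\delta_u(g)$ over the bonds at $u$ that are pivotal for the paths avoiding $e$.

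The resulting factor $I_{F_u}\exp(S'_uI_{\{e\text{ not exempt at }u\}})$ is nondecreasing in the labels of $\E_w\setminus\{e\}$. Indeed, $F_u$ and $S'_u$ do not depend on them, and raising them can only destroy the exemption. So we can repeat the argument at $w$. As $F_0\cap F_u\cap F_w\cap\{e\notin\Piv\}\subset F$, this proves (i).
\qed

\subsubsection{Proof of Lemma \ref{green}}

Let $\rho$ be the probability that two independent uniform oriented walks from $0$ have a common bond. By the second moment bound of Kesten, published by Cox and Durrett \cite{CD}, oriented percolation occurs for $p>\rho$. The number of common bonds is geometric with mean $\rho/(1-\rho)$. This mean is also $1/d$ times the expected number of common vertices.

In this proof $E$ refers to independent points $Z_1,\dots,Z_d$, uniform on the unit circle of the complex plane. Fourier inversion gives
\[
\frac{\rho}{1-\rho}=\frac{g_d}{d-1},\qquad\mbox{where}\quad g_d=E\Big[\frac{1}{1-\psi_d}\Big],\quad\psi_d=\frac{|Z_1+\dots+Z_d|^2-d}{d(d-1)}.
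\]
Here $\psi_d$ is the characteristic function of the walk with steps ${\bf e}_i-{\bf e}_j$, $i\neq j$. For $d=4$ this is the simple random walk on the face-centred cubic lattice, so $g_4=1.3446\ldots<1.345$ by Watson's formula \cite{Wa}.

In general, $\psi_d$ is the average of the functions $\psi_4$ formed from all four-element subsets of the variables. By $E[\psi_d]=0$, Jensen's inequality and symmetry,
\[
g_d-1=E\Big[\frac{\psi_d^2}{1-\psi_d}\Big]\leq E\Big[\frac{\psi_d^2}{1-\psi_4}\Big].
\]
Put $m=d-4$. Since $|Z_1+\dots+Z_4|^2=4+12\psi_4$, expanding the square gives
\[
d^2(d-1)^2\,E[\psi_d^2\,|\,Z_1,\dots,Z_4]=144\psi_4^2+24m\psi_4+m^2+7m.
\]
Both $\psi_4/(1-\psi_4)$ and $\psi_4^2/(1-\psi_4)$ have mean $g_4-1$. Therefore
\[
d^2(d-1)^2(g_d-1)\leq0.345(144+24m)+1.345(m^2+7m)\leq4.14(m^2+7m+12).
\]
As $m^2+7m+12=d(d-1)$, the lemma follows.
\qed

\section{Constrained-degree percolation model on the cubic lattice}

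\subsection{Proof of Theorem \ref{cubic}}

Let $k\in\{3,4\}$, $A=\{0\}$ and $B=\{v;\|v\|_\infty=N\}$, where $N\geq1$. We run the model with constraint $k$ in a finite box containing $B$ in its interior. The state of a bond of $\LL^3$ is almost surely determined by finitely many clocks, so it suffices to prove bounds that are uniform in the box and in $N$.

Let $\omega_s$ be the set of open bonds at time $s$. Call a vertex {\em saturated} if it has degree $k$ in $\omega_s$. Let $\eta$ be an independent Bernoulli configuration with parameter $q=1-e^{-h}$, and define
\[
f(s,h)=P(A\leftrightarrow B\mbox{ in }\omega_s\cup\eta).
\]
Let ${\cal P}_g$ be the event that $A$ and $B$ are not connected in $\omega_s\cup\eta$, but become connected when $g$ is added. The process $\omega_s$ is a Markov chain in which each closed bond with unsaturated end-vertices opens at rate one. We therefore have the following Russo formulas (compare \cite{APSST} and \cite{HS}):
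\begin{equation}\label{russo}
\frac{\partial f}{\partial h}=\sum_gP({\cal P}_g),\qquad\frac{\partial f}{\partial s}=\sum_gP({\cal P}_g,\mbox{ both ends of $g$ are unsaturated}).
\end{equation}
With $L=6-k$, define the following increasing functions of $s$:
\[
x=e^s-1,\qquad b=\Big(\frac{k+e^{(L+1)s}}{k+1}\Big)^{L/(L+1)},\qquad y=xb,
\]
\[
z=x\Big(1+\frac{3b}{16}\Big(b-1+\frac x3\Big)^2\Big),\qquad\varphi_3=\frac{6z^2b}{1+4z},\qquad\varphi_4=\frac{4y^3b}{1+4y+6y^2}.
\]
The functions $z$ and $\varphi_3$ are used for $k=3$, and $\varphi_4$ for $k=4$. The next two lemmas are proved in Section 4.3. The first is a quantitative substitute for the finite-energy property.

\begin{lemma}\label{weights}
Let $\mu$ be the law of $\omega_s$, $s>0$. Suppose that $e\notin\omega$, that $\omega\cup\{e\}$ has all degrees at most $k$, and that $j$ end-vertices of $e$ have degree $k$ in it. Then
\[
x\,\mu(\omega)\leq\mu(\omega\cup\{e\})\leq x\,b^j\mu(\omega).
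\]
\end{lemma}

\begin{lemma}\label{avail}
If $k=4$, then $\partial f/\partial s\geq(1+\varphi_4)^{-2}\,\partial f/\partial h$. If $k=3$, then $\partial f/\partial s\geq(1+\alpha\varphi_3)^{-2}\,\partial f/\partial h$ whenever $z\leq3/2$ and
\begin{equation}\label{alpha}
1-\Big(1-\frac{2z}{3}\Big)\frac{q}{y+q}\leq\alpha\leq1.
\end{equation}
\end{lemma}

\subsubsection{The constraint $k=4$}

Let $h(s)=\int_s^{0.7}(1+\varphi_4(r))^{-2}dr$. By Lemma \ref{avail}, $f(s,h(s))$ is nondecreasing, so $f(0.7,0)\geq f(0,h(0))$. At $s=0.1,0.2,\dots,0.7$, the function $\varphi_4$ is at most
\[
0.004,\quad0.028,\quad0.092,\quad0.222,\quad0.457,\quad0.866,\quad1.566,
\]
respectively. The lower Riemann sum gives $h(0)>0.435>-\log(0.65)$. Since $1-e^{-0.7}<0.51$, this proves the second inequality of the theorem.

\subsubsection{The constraint $k=3$}

Let $h(s)=\int_s^{0.5}(1+\alpha(r)\varphi_3(r))^{-2}dr$, where $\alpha$ is the step function given in the table below. Sums, products and compositions of nonnegative increasing convex functions are of the same kind. The functions $x$, $b-1$ and $z\mapsto z^2/(1+4z)$ are of this kind, so $\varphi_3$ is convex in $s$. By Jensen's inequality, on each interval $(s-0.05,s]$ of the table,
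\begin{equation}\label{step}
h(s-0.05)\geq h(s)+0.05\,\Big(1+\alpha\,\frac{\varphi_3(s-0.05)+\varphi_3(s)}{2}\Big)^{-2}.
\end{equation}
The values of $y$, $z$ and $\varphi_3$ in the table are rounded up. The last column follows from (\ref{step}), with $h(0.5)=0$ and $\varphi_3(0)=0$.

\begin{center}
\begin{tabular}{c|ccc|c|c}
$s$&$y$&$z$&$\varphi_3$&$\alpha$ on $(s-0.05,s]$&$h(s-0.05)\geq$\\
\hline
0.50&1.328&1.046&2.589&1&0.0051\\
0.45&1.049&0.779&1.631&1&0.0141\\
0.40&0.824&0.601&1.065&1&0.0281\\
0.35&0.642&0.474&0.711&1&0.0477\\
0.30&0.494&0.376&0.477&0.94&0.0742\\
0.25&0.372&0.296&0.314&0.88&0.1075\\
0.20&0.271&0.226&0.197&0.77&0.1474\\
0.15&0.187&0.164&0.112&0.63&0.1926\\
0.10&0.115&0.106&0.052&0.44&0.2411\\
0.05&0.054&0.052&0.014&0.23&0.2909
\end{tabular}
\end{center}

The left-hand side of (\ref{alpha}) increases with $y$ and $z$ and decreases with $q$. So (\ref{alpha}) holds along the curve $(s,h(s))$, as one checks on each interval using $y$ and $z$ from its row and the bound on $h$ from the preceding row. By Lemma \ref{avail}, $f(0.5,0)\geq f(0,h(0))$. Finally, $h(0)>0.29>\log(4/3)$ and $1-e^{-0.5}<0.4$. This proves the first inequality.
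\qed

\subsection{Proof of Theorem \ref{four} for $d=3$}

The cubic lattice covers the triangular lattice, which gives $p_c(\LL^3)\leq2\sin(\pi/18)<0.3473$ (see \cite{BS} and \cite{GPS}). Hence $t_c(\LL^3,(4))\leq0.51$ by Theorem \ref{cubic}. The bound $t_c(\LL^3,(5))\leq0.62$ is Theorem 3 of \cite{HL}. For $k\geq6$ the model is Bernoulli percolation.
\qed

\subsection{Proof of Lemmas}

\subsubsection{Proof of Lemma \ref{weights}}

Suppose that each bond $g\in\omega$ rings at time $s-r_g$, where $r_g\in[0,s]$. Put $R_v=\min\{r_g;g\in\omega\cap\E_v\}$ if $v$ has degree $k$ in $\omega$, and $R_v=0$ otherwise. Then $\omega_s=\omega$ if and only if each bond $\langle v,v'\rangle\notin\omega$ rings after time $s-\max\{R_v,R_{v'}\}$. Thus, with $c$ independent of $\omega$,
\begin{equation}\label{gibbs}
\mu(\omega)=c\int_{[0,s]^\omega}\exp\Big(\sum_{g\in\omega}r_g+\sum_{\langle v,v'\rangle\notin\omega}\max\{R_v,R_{v'}\}\Big)dr.
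\end{equation}
For a set $S$ of vertices, let $K(S)$ be the right-hand side of (\ref{gibbs}) for $\omega\cup\{e\}$, with $R_v$ replaced by $0$ for all $v\in S$. If $e=\langle u,w\rangle$, then $K(\emptyset)=\mu(\omega\cup\{e\})$ and $K(\{u,w\})=x\mu(\omega)$. The lower bound follows, since $K$ is nonincreasing. For the upper bound, it suffices to show that $K(S)\leq bK(S\cup\{v\})$ when $v\notin S$ has degree $k$.

A vertex of degree $k$ has at most $L$ closed bonds. So $K(S)/K(S\cup\{v\})$ is at most the mean of $e^{LR_v}$ under the normalized integrand of $K(S\cup\{v\})$. Condition on the variables $r_g$ with $g\notin\E_v$. Each of the $k$ remaining variables enters the second sum in (\ref{gibbs}) only through the other end-vertex of its bond, with derivative at most $L$. Their joint density is therefore $\prod_ge^{(L+1)r_g}$ times a nonincreasing function.

By Harris' inequality, dropping this function can only increase the mean of $e^{LR_v}$. After it is dropped, the variables $e^{(L+1)r_g}$ are independent and uniform on $[1,e^{(L+1)s}]$. Their minimum $e^{(L+1)R_v}$ has mean $(k+e^{(L+1)s})/(k+1)$. By Jensen's inequality, the mean of $e^{LR_v}$ is at most $b$.
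\qed

\subsubsection{Proof of Lemma \ref{avail}}

Write $\varphi=\varphi_4$ if $k=4$ and $\varphi=\alpha\varphi_3$ if $k=3$. Connections and open paths refer to $\omega_s\cup\eta$. For $g=\langle u,v\rangle$, the event ${\cal P}_g$ is the disjoint union of ${\cal P}=\{u\leftrightarrow A,\ v\leftrightarrow B,\ A\not\leftrightarrow B\}$ and the same event with $u$ and $v$ exchanged. We will show that
\begin{equation}\label{odds}
P({\cal D},\ u\mbox{ saturated})\leq\varphi\,P({\cal D},\ u\mbox{ unsaturated})
\end{equation}
both for ${\cal D}={\cal P}$ and for ${\cal D}={\cal P}\cap\{v\mbox{ unsaturated}\}$. The proof applies equally with $(u,A)$ and $(v,B)$ exchanged. Using it first at $v$ and then at $u$, we see that given ${\cal P}$ both vertices are unsaturated with probability at least $(1+\varphi)^{-2}$. The lemma then follows from (\ref{russo}).

Order the self-avoiding paths from $A$ to $u$ by length, breaking ties in a fixed way. It suffices to prove (\ref{odds}) for the part ${\cal C}$ of ${\cal D}$ on which a given path $\gamma$ is the first open one. Deleting from $\omega_s$ bonds that lie in the cluster of $u$ but not in $\gamma$ preserves ${\cal C}$.

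Let $e_0$ be the last bond of $\gamma$. If $u\in A$, so that $\gamma$ has no bonds, let $e_0$ be any bond of $\E_u\setminus\{g\}$. The bonds of $\E_u\setminus\{g,e_0\}$, at most four in number, are the {\em side bonds}. Put $\zeta=y$ if $k=4$ and $\zeta=z$ if $k=3$. We claim that, for a side bond $e$ and $J\subset\E_u\setminus\{e\}$ with $\#J<k$,
\begin{equation}\label{side}
P({\cal C},\ \omega_s\cap\E_u=J\cup\{e\})\leq\zeta\,b_J\,P({\cal C},\ \omega_s\cap\E_u=J),
\end{equation}
where $b_J=b$ if $\#J=k-1$ and $b_J=1$ otherwise.

\medskip
{\em Proof of (\ref{side}).} For $k=4$, delete $e$ and use Lemma \ref{weights}.

Let $k=3$ and $e=\langle u,w\rangle$. Fix $\eta$ and $\omega^0=\omega_s\setminus\E_w$, with values that contribute to the left-hand side. Then $w\notin\gamma$, since otherwise $e$ would shorten $\gamma$. Hence $\omega^0\cup\{e\}$ and $\omega^0$ satisfy ${\cal C}$. Call $e'\in\E_w\setminus\{e\}$ {\em admissible} if $\omega^0\cup\{e,e'\}$ obeys the constraint and satisfies ${\cal C}$. In every configuration counted on the left of (\ref{side}), all bonds of $\omega_s\cap\E_w$ other than $e$ are admissible.

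Conversely, let $S$ be any set of at most three admissible bonds. Then $\omega^0\cup S$ obeys the constraint, and it satisfies ${\cal C}$ for the following reasons.
\begin{itemize}
\item An open path from $A$ to $B$ would visit $w$. Its part from $w$ to $B$ uses at most one bond of $S$, and together with $\gamma$ and $e$ it connects $A$ to $B$. This contradicts admissibility.
\item An open path preceding $\gamma$ would visit $w$. Its part from $A$ to $w$, followed by $e$, also precedes $\gamma$ and uses at most one bond of $S$. This again contradicts admissibility.
\item The degree of $v$ is unchanged, since $\LL^3$ has no triangles.
\end{itemize}

Let $m$ be the number of admissible bonds, and let $M_j$ be the sum of $\mu(\omega^0\cup S)$ over the sets $S$ of $j$ admissible bonds. By Lemma \ref{weights}, the ratio of the contributions of $(\omega^0,\eta)$ to the two probabilities in (\ref{side}) is at most $x\,b_J\,\beta$, where
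\[
\beta=\frac{M_0+M_1+bM_2}{M_0+M_1+M_2+M_3}.
\]
If $m\leq1$, then $\beta=1$. If $m\geq2$, the same lemma gives
\[
M_1\leq myM_0,\qquad2M_2\leq(m-1)yM_1,\qquad3M_3\geq(m-2)xM_2.
\]
The first two inequalities and $my\leq1+\binom m2y^2$ imply
\[
\frac{M_2}{M_0+M_1+M_2}\leq\frac{\binom m2y^2}{1+my+\binom m2y^2}\leq\frac{(m-1)y}{4}.
\]
With $r=(m-1)x/3$, the third one now gives
\[
\beta-1=\frac{(b-1)M_2-M_3}{M_0+M_1+M_2+M_3}\leq\frac{3b}{4}\,r\,\Big(b-1+\frac x3-r\Big)^+\leq\frac{3b}{16}\Big(b-1+\frac x3\Big)^2.
\]
So $x\beta\leq z$, which proves (\ref{side}).

\medskip
{\em Proof of (\ref{odds}).} Let $N_j$ be the probability that ${\cal C}$ occurs, $e_0\in\omega_s$, and exactly $j$ side bonds belong to $\omega_s$. Define $N'_j$ in the same way with $e_0\notin\omega_s$. The terms in which $u$ is saturated are $N_{k-1}$ and $N'_k$. Put
\[
W=N_0+\dots+N_{k-2},\qquad W'=N'_0+\dots+N'_{k-1}.
\]
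Summing (\ref{side}) gives $(j+1)N_{j+1}\leq(4-j)\zeta N_j$, and the same for $N'$, with an extra factor $b$ in the step that saturates $u$.

For $k=4$, these inequalities yield
\[
N_3\leq\varphi_4W,\qquad N'_4\leq\frac{y^4b}{1+4y+6y^2+4y^3}\,W'\leq\varphi_4W',
\]
which is (\ref{odds}). For $k=3$, they yield
\[
N_2\leq\varphi_3W,\qquad bN'_2\leq\varphi_3W',\qquad N'_3\leq\frac{2z}{3}\,bN'_2\leq\frac{2z}{3}\,\varphi_3W'.
\]
As $z\leq3/2$, this proves (\ref{odds}) when $\alpha=1$, and in particular when $q=0$.

If $q>0$, remove $e_0$ from $\omega_s$ and open it in $\eta$. This does not change $\omega_s\cup\eta$, so it preserves ${\cal C}$. By Lemma \ref{weights},
\[
N_2\leq\frac yq\,bN'_2\leq\frac yq\,\varphi_3W'.
\]
Combining the two bounds on $N_2$ with weights $\alpha$ and $1-\alpha$, we obtain
\[
N_2+N'_3\leq\alpha\varphi_3W+\Big((1-\alpha)\frac yq+\frac{2z}{3}\Big)\varphi_3W'\leq\alpha\varphi_3(W+W'),
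\]
where the last step uses (\ref{alpha}). This proves (\ref{odds}) and the lemma.
\qed

\end{document}
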